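# Contractions and the Maximal Number of Hidden Symmetries: Koenigs' Theorem in Higher Dimensions

Claude

*Autonomous unpublished manuscript*

**Abstract.** A surface of constant curvature has six independent 2nd order symmetries, and Koenigs showed that every other surface has at most four. This gap, and the Darboux spaces that realize it, underlie the classification of superintegrable systems in two dimensions. We determine the corresponding gap in every dimension $n\ge4$ for symmetries of every order $d$, and in dimension 3 for $d\le2$. The method is contraction: the symmetry algebra of any curved space contracts into one of two model algebras, which we compute completely. The resulting bounds hold in all signatures and are attained by two explicit complex metrics. For $d=2$ and $n\ge 3$ the largest number of symmetries of a space of nonconstant curvature is $\frac1{12}n^2(n^2-1)+n(n-1)+2$, except that it is 36 for $n=4$. We also prove that no system with nonconstant potential on a Riemannian manifold has more constants of the motion, up to any given order, than the isotropic oscillator.

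*Key words:* superintegrability; Killing tensors; contractions; Darboux spaces; Laplace equations

*2020 Mathematics Subject Classification:* 70H06; 70H33; 53B20; 81R12

## 1 Introduction

A Hamiltonian $H=\sum g^{ij}p_ip_j+V$ on an $n$-dimensional manifold is superintegrable if it has $2n-1$ functionally independent constants of the motion that are polynomial in the momenta. Constants of order 1 come from isometries. Those of higher order are the hidden symmetries that make such systems solvable, and their leading terms are Killing tensors.

We write $\mathcal K^d(g)$ for the space of Killing tensors of order $d$. These are the constants of the motion of the free system, $V=0$, that are homogeneous of degree $d$ in the momenta. Manifolds are connected and functions are analytic. Real metrics, of any signature, are complexified.

For $n=d=2$, Koenigs [12] found all spaces with $\dim\mathcal K^2\ge3$:

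- the constant curvature spaces, with $\dim \mathcal K^2=6$;
- the Darboux spaces [9], with $\dim \mathcal K^2=4$;
- the remaining Koenigs spaces, with $\dim \mathcal K^2=3$.

Kalnins, Miller and Subag [10] showed how Stäckel transforms and contractions tie together the superintegrable systems on all of these spaces, and pointed out that their concepts apply for $n\ge3$. Work in higher dimensions has concentrated on systems with nondegenerate potential [5, 13, 14, 23].

The question that Koenigs settled for surfaces comes before any hypothesis on the potential: *how many hidden symmetries can a space have if its curvature is not constant?* We answer it here by means of contractions.

### 1.1 The extremal systems

For $0\le j\le d$ put
$$m_N(d,j)=\frac{j+1}{d+1}\binom{d+N-1}{d}\binom{d-j+N-2}{d-j}.$$
This is the dimension of the irreducible ${\rm GL}_N$-module with highest weight $(d,d-j)$. Four systems will appear, each with an associated number.

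**Constant curvature.** Locally [21, 22], $\dim\mathcal K^d$ equals
$$N_0(n,d)=\sum_{j=0}^d m_n(d,j).$$

**System $C$**, $n\ge3$. The coordinates are $(t,x,v)$ with $x\in\mathbb C^{n-2}$, the momenta are $(p_t,p,\mu)$, and
$$H_C=\frac{2\mu p_t+|p|^2}{t}.$$
Here $|p|^2=\sum p_i^2$. This is a conformally flat plane wave of nonconstant curvature. Put
$$N_C(n,d)=\sum_{e=0}^d\sum_{j=0}^e\Big(\Big\lfloor \frac j2\Big\rfloor+1\Big)m_{n-1}(e,j)+\sum_{e=0}^d\Big\lfloor\frac{d-e}2\Big\rfloor\sum_{j\ \rm even}m_{n-1}(e,j).\tag{1.1}$$

**System $W$**, $n\ge4$. The coordinates are $(y,x,z)\in\mathbb C^2\times\mathbb C^{n-4}\times\mathbb C^2$, the momenta are $(q,p,\pi)$, and
$$H_W=2(q_1\pi_1+q_2\pi_2)+|p|^2+\ell^2,\qquad \ell=y_1\pi_2-y_2\pi_1 .$$
This space is not conformally flat. With $s_\lambda$ the Schur polynomial in $n$ variables and $[\zeta^r]$ the coefficient of $\zeta^r$, put
$$N_W(n,d)=\sum_{j=0}^d\ \sum_{r=-j}^{j+1}[\zeta^r]\,s_{(d,d-j)}(\zeta,\zeta,\zeta^{-1},\zeta^{-1},1,\dots,1).\tag{1.2}$$

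**The isotropic oscillator**, $n\ge2$. Here $H=|p|^2+|x|^2$, and we put
$$N_D(n,d)=\sum_{j\ \rm even}m_n(d,j).$$

### 1.2 Main results and earlier work

**Theorem 1.1.** *Let $g$ be a metric of nonconstant curvature in dimension $n$, and let $d\ge1$.*

1. *If $n\ge4$ and $g$ is conformally flat, then $\dim\mathcal K^d(g)\le N_C(n,d)$. Equality holds for system $C$.*
2. *If $n\ge4$ and $g$ is not conformally flat, then $\dim\mathcal K^d(g)\le N_W(n,d)$. Equality holds for system $W$.*
3. *If $n=3$ and $d\le2$, then $\dim\mathcal K^d(g)\le N_C(3,d)$. Equality holds for system $C$.*

The case $d=2$ is the direct analog of Koenigs' bound.

**Theorem 1.2.** *For $n\ge3$, the maximum of $\dim\mathcal K^2(g)$ over complex metrics of nonconstant curvature is*
$$\frac{n^2(n^2-1)}{12}+n(n-1)+2\quad\text{if } n\ne4,\qquad\qquad 36\quad\text{if } n=4 .$$

Thus 20 drops to 14 in dimension three, 50 to 36 in dimension four, and 105 to 72 in dimension five. For systems with potential the extremal role passes to the oscillator.

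**Theorem 1.3.** *Let $n\ge2$, and let $H=\sum g^{ij}p_ip_j+V$ with $g(dV,dV)\not\equiv0$. The constants of the motion of order at most $d$ form a space of dimension at most $\sum_{e=0}^dN_D(n,e)$. The isotropic oscillator attains this bound for every $d$.*

For a Riemannian metric the hypothesis says only that $V$ is not constant.

For $d=1$ the problem is the classical one of gaps in the dimensions of isometry groups; see [24] and, for arbitrary signature, [16]. Kruglikov and The [18] developed a general theory of such gaps for symmetry Lie algebras. Their submaximal conformal model has the same type of curvature as $W$, and the idea of degenerating curvature to an extremal weight vector is central to their work. That theory does not bound $\mathcal K^d$ for $d\ge2$, since Killing tensors need not be products of Killing vectors.

Cubic integrals on surfaces were studied in [15]. Killing tensors of low order on four-dimensional plane waves, a class containing the four-dimensional case of $C$, were computed in [11, 17]. One of our contractions is the Penrose limit [19], in the form given in [3]. It is known that Killing vectors survive such limits [2, 6]. To our knowledge no sharp bound was known for $n\ge3$ and $d\ge2$.

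Section 2 collects the tools. Theorems 1.1 and 1.2 are proved in Section 3, and Theorem 1.3 in Section 4.

## 2 Symmetries and their contractions

### 2.1 Killing tensors of flat space

Let $y,\dot y\in\mathbb C^N$, and put $\delta=\dot y\cdot\partial_y$ and $\delta^*=y\cdot\partial_{\dot y}$. These operators generate a copy of $\mathfrak{sl}_2$ that commutes with ${\rm GL}_N$. Let $\mathcal G^N_{d,j}$ be the space of polynomials killed by $\delta$ that have degree $d$ in $\dot y$ and degree $d-j$ in $y$. We use two standard consequences of $({\rm GL}_2,{\rm GL}_N)$ duality [7].

**(F1)** The space $\mathcal G^N_{d,j}$ is zero unless $0\le j\le d$. In that range it is the irreducible module of highest weight $(d,d-j)$. It is spanned by products of $j$ momenta $\dot y_a$ and $d-j$ angular momenta $y_a\dot y_b-y_b\dot y_a$.

**(F2)** There is a direct sum decomposition
$$\mathbb C[y,\dot y]=\bigoplus_{d,j}\bigoplus_{k=0}^j(\delta^*)^k\mathcal G^N_{d,j}.$$
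For $f\in\mathcal G^N_{d,j}$ we have $\delta(\delta^*)^kf=k(j-k+1)(\delta^*)^{k-1}f$.

### 2.2 Contractions

Assign integer weights to the coordinates of phase space. We consider functions whose expansions into weighted homogeneous terms are bounded below in weight. The *initial form* $\operatorname{in}F$ is the term of lowest weight. It is the rescaled limit of $F$ as $\epsilon\to0$ when each coordinate is multiplied by $\epsilon^{\rm weight}$. For a space $\mathcal K$ of functions, $\operatorname{in}\mathcal K$ is the span of the initial forms of its elements.

**Lemma 2.1.** *Let $X$ be a vector field with lowest weight part $X_0$.*

1. *If $XF=0$, then $X_0(\operatorname{in}F)=0$.*
2. *If $\mathcal K$ is finite-dimensional, then $\dim\operatorname{in}\mathcal K=\dim\mathcal K$.*
3. *$\operatorname{in}(FF')=\operatorname{in}F\cdot\operatorname{in}F'$.*

*Proof.* The first and third statements follow by taking lowest terms. For the second, filter $\mathcal K$ by the weight of the initial form. The associated graded space is $\operatorname{in}\mathcal K$. ∎

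The lemma may be applied repeatedly, and $X_0$ need not be Hamiltonian. Both points matter in Section 3.4.

### 2.3 Laplace systems and the Stäckel transform

Consider the classical Laplace system $|p|^2+V=0$ on flat space, with $V\ne0$. A conformal constant of the motion is a polynomial in the momenta that is constant along the trajectories in this level set. Two of them are identified if they agree there.

The Stäckel transform of the system is the free Hamiltonian $H=|p|^2/V$. Suppose a conformal constant contains only terms of degrees $d,d-2,d-4,\dots$. Multiplying the term of degree $d-2i$ by $(-H)^i$ gives a Killing tensor of order $d$ for $H$, and this correspondence is bijective.

System $C$ is the Stäckel transform of the potential $V=x_1+ix_2$. In two dimensions this potential lies in the exceptional class $V=f(x_1+ix_2)$ of [10], whose transforms are flat. For $n\ge3$ its transform is curved.

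## 3 Contractions of free systems

### 3.1 Contraction to $W$

Let $n\ge4$, and suppose the Weyl tensor is nonzero at some point. Then the curvature tensor there has a nonzero component $R_{1212}$ on some totally null 2-plane. Indeed, the Ricci part of the curvature vanishes on all such planes. The Weyl tensors that vanish on all of them form a proper submodule of an irreducible ${\rm O}(n,\mathbb C)$-module, so this submodule is zero.

Choose normal coordinates $(y,x,z)$ at the point so that the metric there is $2\,dy\cdot dz+|dx|^2$ and the $y$-plane is this null plane. Give $y,x,z$ the weights $1,2,3$, and give their momenta $q,p,\pi$ the weights $3,2,1$. The Poisson bracket is then homogeneous, and the flat part of $H$ has weight 4.

Every other term of $H$ is at least quadratic in the coordinates and is quadratic in the momenta. It therefore has weight at least 4, with equality only for the curvature term in $y,y,\pi,\pi$. Hence
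$$\operatorname{in}H=2\,q\cdot\pi+|p|^2+c\,\ell^2,\qquad c\ne0.\tag{3.1}$$
By Lemma 2.1, $\dim\mathcal K^d(g)$ is at most the number of independent polynomial Killing tensors of order $d$ of (3.1).

### 3.2 The symmetries of $W$

**Proposition 3.1.** *For every $c\ne0$, the system (3.1) has exactly $N_W(n,d)$ independent Killing tensors of order $d$.*

*Proof.* The Hamiltonian is weighted homogeneous. So the homogeneous parts of a Killing tensor are Killing tensors, and it suffices to count polynomial ones.

Identify momenta with velocities by the flat metric, and use Section 2.1 with $N=n$. The function $\ell$ is a flat angular momentum, so it is killed by $\delta$ and $\delta^*$. The operator $\Lambda=\{\ell,\cdot\}$ is the action of a nilpotent element of $\mathfrak{so}(n,\mathbb C)$ with two Jordan blocks of size 2. It commutes with $\delta$, $\delta^*$ and multiplication by $\ell$. The Killing equation is
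$$\delta F+c\,\ell\Lambda F=0 .$$

This equation preserves the index $j$ in (F2). For fixed $j$, a polynomial of degree $d$ in the momenta has the form
$$F=\sum_{k=0}^j(\delta^*)^kf_k,\qquad f_k\in\mathcal G^n_{d+k,j}.$$
By (F2) the equation becomes
$$(k+1)(j-k)f_{k+1}=-c\,\ell\Lambda f_k\quad(0\le k<j),\qquad \ell\Lambda f_j=0 .$$
So $f_k$ is a nonzero multiple of $\ell^k\Lambda^kf_0$, and the only condition on $f_0$ is $\Lambda^{j+1}f_0=0$. Therefore
$$\dim\mathcal K^d=\sum_{j=0}^d\dim\ker\big(\Lambda^{j+1}\,\big|\,\mathcal G^n_{d,j}\big).$$

Complete $\Lambda$ to an $\mathfrak{sl}_2$-triple. Its weights on $\mathbb C^n$ are $1,1,-1,-1,0,\dots,0$. On an irreducible $\mathfrak{sl}_2$-module of dimension $k+1$, the kernel of $\Lambda^{j+1}$ has dimension $\min(k+1,j+1)$. This is also the number of weights of the module in the interval $[-j,j+1]$. Summing gives (1.2). ∎

This proves part 2 of Theorem 1.1.

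### 3.3 Contraction to a plane wave

Now let $n\ge3$, and let $\nu\neq0$ be a null vector. Its *tidal form* is the symmetric bilinear form
$$A_\nu=-g(R(\cdot,\nu)\nu,\cdot)$$
on the $(n-2)$-dimensional space $\nu^\perp/\nu$.

Take Fermi coordinates $(u,x,v)$ along the null geodesic with initial velocity $\nu$. Here $u$ is the affine parameter, and $x\in\mathbb C^{n-2}$ and $v$ are the coordinates along a parallel frame. The Christoffel symbols vanish on the geodesic. So the metric is $2\,du\,dv+|dx|^2$ up to terms of second order in $(x,v)$.

Call the momenta $(\kappa,p,\mu)$, and assign the *Penrose weights*
$$u,\mu:\ 0,\qquad x,p:\ 1,\qquad v,\kappa:\ 2 .$$
The bracket is again homogeneous. Among the correction terms of $H$, only those in $x,x,\mu,\mu$ have weight as low as 2. Hence
$$\operatorname{in}H=2\mu\kappa+|p|^2-\mu^2\langle x,A(u)x\rangle$$
for a symmetric matrix $A(u)$. The Hamiltonian vector field of $\frac12\operatorname{in}H$ is
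$$X=\mu\partial_u+p\cdot\partial_x+\big(\kappa-\mu\langle x,A(u)x\rangle\big)\partial_v+\mu^2(A(u)x)\cdot\partial_p+\tfrac12\mu^2\langle x,A'(u)x\rangle\partial_\kappa .\tag{3.2}$$
Comparison with the Jacobi equation shows that $A(0)=A_\nu$.

The initial forms of Killing tensors are killed by $X$. They are polynomials in all variables except $u$, with coefficients analytic in $u$.

### 3.4 Contraction of the plane wave

Write $A=A(0)$, and contract a second time with the weights
$$x,p:\ 0,\qquad u,\mu,v:\ 2,\qquad \kappa:\ 3 .$$
The initial forms are now polynomials in all variables. The lowest weight part of (3.2) is
$$X_0=\mu\partial_u+p\cdot\partial_x-\mu\langle x,Ax\rangle\partial_v .$$

Put $y=(u,x)\in\mathbb C^{n-1}$ and $\dot y=(\mu,p)$, and define
$$Q=\mu x-up,\qquad \theta=\langle x,AQ\rangle,\qquad s=\delta\theta=\langle p,AQ\rangle .$$
Then $\delta Q=0$ and $s\in\mathcal G^{n-1}_{2,1}$. Replace $v$ by $w=-\frac12\big(3v+u\langle x,Ax\rangle\big)$. A direct computation gives $X_0w=\theta$, so
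$$X_0=\delta+\theta\,\partial_w .\tag{3.3}$$
The variable $\kappa$ does not occur in (3.3).

The third and last contraction keeps the highest power of $w$. It is controlled by the following lemma.

**Lemma 3.2.** *Let $A\ne0$. Let $F=w^kc+(\text{lower powers of }w)$ be a polynomial in $y,\dot y,w$ with $X_0F=0$, where $c$ has degree $e$ in $\dot y$ and degree $e-j$ in $y$. Then $c\in\mathcal G^{n-1}_{e,j}$. If $i=2k-j$ is positive, then:*

1. *$c$ is divisible by $s^i$ when $\operatorname{rank}A\ge2$;*
2. *$c$ is divisible by $p^i$ when $n=3$.*

*Proof.* The coefficient of $w^k$ in $X_0F$ is $\delta c$, which proves the first claim. For the rest we restrict to planes.

*Step 1: reduction to a plane.* Let $\Pi\subset\mathbb C^{n-1}$ be a 2-dimensional subspace. The field $X_0$ is tangent to the set where $y,\dot y\in\Pi$. On this set $Q$ is a fixed vector times the area $\sigma$ of $y\wedge\dot y$. Hence $\theta=\sigma\lambda(y)$ and $s=\sigma\lambda(\dot y)$ for a linear form $\lambda$ on $\Pi$.

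Suppose $\lambda\ne0$. Choose linear coordinates $\xi,\eta$ on $\Pi$ with $\eta=\lambda$ and $\sigma=\eta\dot\xi-\xi\dot\eta$. By (F1), $c$ restricts to $\sigma^{e-j}c_\Pi(\dot\xi,\dot\eta)$, where $c_\Pi$ is a binary form of degree $j$. On the invariant quadric $\sigma=1$ we have
$$X_0=\dot\xi\partial_\xi+\dot\eta\partial_\eta+\eta\partial_w .$$

*Step 2: the constants of the motion on the quadric.* The functions $\dot\xi$, $\dot\eta$ and
$$I_1=2\dot\eta w-\eta^2,\qquad I_2=2\dot\xi^2w-2\xi\eta\dot\xi+\xi^2\dot\eta$$
are killed by $X_0$. On $\sigma=1$ they satisfy
$$\dot\eta I_2=\dot\xi^2I_1+1 .\tag{3.4}$$
We claim that they generate all polynomial constants $F$.

Where $\dot\eta\ne0$, each trajectory meets $\eta=0$, at a point with $\xi=-1/\dot\eta$ and $w=I_1/(2\dot\eta)$. Hence $\dot\eta^MF=f(\dot\xi,\dot\eta,I_1,I_2)$ for some polynomial $f$ and some $M\ge0$.

On $\dot\eta=0$ we have $I_1=-1/\dot\xi^2$, while $\dot\xi\ne0$ and $I_2$ are arbitrary. So if $M>0$, the polynomial $f(\dot\xi,0,I_1,I_2)$ is a multiple of $\dot\xi^2I_1+1$. By (3.4) we may cancel a factor $\dot\eta$ and lower $M$. This proves the claim.

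*Step 3: leading coefficients.* By (3.4), $F$ is a linear combination of monomials $\dot\xi^\alpha\dot\eta^\beta I_1^{k_1}I_2^{k_2}$ with $\beta k_2=0$. The top term in $w$ of such a monomial is a nonzero multiple of
$$\dot\xi^{\,\alpha+2k_2}\,\dot\eta^{\,\beta+k_1}\,w^{k_1+k_2}.$$
This term determines the monomial, because $k_2=0$ exactly when the exponent of $\dot\eta$ is at least that of $w$. So top terms cannot cancel.

It follows that every monomial $\dot\xi^a\dot\eta^b$ of $c_\Pi$ has $a+2b\ge2k$. Since $a+b=j$, we get $b\ge i$. Thus $c_\Pi$ is divisible by $\lambda(\dot y)^i$.

*Step 4: conclusion.* If $n=3$, then $\Pi$ is the whole space and $\lambda(\dot y)$ is a nonzero multiple of $p$. This proves statement 2.

If $\operatorname{rank}A\ge2$, then
$$s=\mu\langle x,Ap\rangle-u\langle p,Ap\rangle$$
is linear in $y$ with coprime coefficients, so it is irreducible. Suppose $c=s^{i'}c'$ with $i'<i$ and $s\nmid c'$. At a point with $s=0$ and $\theta\ne0$, the vectors $y,\dot y$ span a plane on which $\lambda\ne0$. By Step 3, $c'$ vanishes at that point. Such points are dense in the hypersurface $s=0$, since $s\nmid\theta$. Hence $s\mid c'$, a contradiction. ∎

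Let $\mathcal B_d$ be the sum of the spaces
$$\kappa^{d-e}\,w^k\,s^i\,\mathcal G^{n-1}_{e-2i,\,j-i},\qquad 0\le e\le d,\quad k,j\ge0,\quad i=\max(0,2k-j).\tag{3.5}$$

**Proposition 3.3.** *Suppose some tidal form of $g$ has rank at least 2. Then the three contractions carry $\mathcal K^d(g)$ to a subspace of $\mathcal B_d$ of the same dimension. Moreover $\dim\mathcal B_d=N_C(n,d)$, and $\mathcal B_d$ is spanned by products of elements of $\mathcal B_1$ and $\mathcal B_2$.*

*Proof.* The kernel of $X_0$ is graded by the degree in $\kappa$, by the degree in $\dot y$, and by $\deg_y+3\deg_w$. Apply Lemma 3.2 to each homogeneous component. Since $\delta s=0$, the quotient $c/s^i$ lies in $\mathcal G^{n-1}_{e-2i,j-i}$. Together with Lemma 2.1 this gives the first statement.

The sum (3.5) is direct. The terms with $i=0$ have $0\le k\le\lfloor j/2\rfloor$ and give the first sum in (1.1). For $i>0$ put $e'=e-2i$ and $j'=j-i=2(k-i)$. Then $j'$ is even, and for fixed $(e',j')$ the index $i$ runs from 1 to $\lfloor(d-e')/2\rfloor$. These terms give the second sum.

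By (F1), each space (3.5) is spanned by products of the elements
$$\kappa,\qquad \dot y_a,\qquad y_a\dot y_b-y_b\dot y_a,\qquad w\dot y_a\dot y_b,\qquad ws .$$
The first three lie in $\mathcal B_1$ and the last two in $\mathcal B_2$. ∎

Suppose now that $n\ge4$ and that $g$ is conformally flat of nonconstant curvature. By Schur's lemma, the Ricci tensor is not proportional to $g$ at some point. So ${\rm Ric}(\nu,\nu)\ne0$ for some null vector $\nu$. As the Weyl tensor vanishes, $A_\nu$ is a nonzero multiple of the metric on $\nu^\perp/\nu$. Its rank is $n-2\ge2$, and Proposition 3.3 gives the inequality in part 1 of Theorem 1.1.

### 3.5 The symmetries of $C$

Formula (1.1) gives
$$N_C(n,1)=\binom n2+1,\qquad N_C(n,2)=\frac{n^2(n^2-1)}{12}+n(n-1)+2.\tag{3.6}$$
We exhibit this many symmetries for every $n\ge3$. After a change of time, the equations of motion of $H=H_C$ are
$$\dot t=\mu,\qquad \dot x=p,\qquad \dot v=p_t,\qquad \dot p_t=\tfrac12H,\qquad \dot\mu=0,\qquad\dot p=0 .$$

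**Order 1.** The point $(t,x)$ moves freely in $\mathbb C^{n-1}$. Its momenta and angular momenta span a space $\mathcal E$ of $\binom n2$ constants of the motion. One more constant is
$$B=2tp_t-x\cdot p-4v\mu .$$

**Order 2.** By (F1), products of two elements of $\mathcal E$ span a space $\mathcal E^2$ of dimension $\frac1{12}n^2(n^2-1)$. We also have $B\mathcal E$, $B^2$, $H$ and
$$T_i=2p_tp_i-Hx_i,\qquad S_0=p_t^2-Hv,$$
$$S_{ij}=4vp_ip_j-2p_t(x_ip_j+x_jp_i)+Hx_ix_j\qquad(i\le j).$$
Each is conserved by direct differentiation.

These constants are linearly independent:

- Only $B^2$ contains $v^2$.
- The coefficients of $v$ in $B\mathcal E$, $S_{ij}$ and $S_0$ are $-4\mu\mathcal E$, $4p_ip_j$ and $-H$, which are independent.
- Among the rest, $H$ and the $T_i$ have independent coefficients of $p_t$, while $\mathcal E^2$ does not contain $p_t$.

Their number is
$$\frac{n^2(n^2-1)}{12}+\binom n2+2+(n-2)+1+\binom{n-1}2=N_C(n,2).$$

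**All orders.** Let $n\ge4$. System $C$ is conformally flat of nonconstant curvature, so Proposition 3.3 applies to it. By the counts above, the contractions of $\mathcal K^1$ and $\mathcal K^2$ are all of $\mathcal B_1$ and $\mathcal B_2$. Contraction respects products, so the contraction of $\mathcal K^d$ is all of $\mathcal B_d$. Hence $\dim\mathcal K^d=N_C(n,d)$ for every $d$.

This completes the proof of part 1. It also shows that the full symmetry algebra of $C$ is generated by the constants just listed.

### 3.6 Three dimensions

For $n=3$ the tidal form is the number $-{\rm Ric}(\nu,\nu)$. If the curvature is not constant, it is nonzero for some null $\nu$. Lemma 3.2 is weaker in this case, so we need one more restriction.

**Lemma 3.4.** *Let $n=3$ and $A(u)\not\equiv0$. Let $F\neq0$ be a constant of the motion of (3.2) that has degree $d$ in the momenta and is homogeneous of Penrose weight $\omega$. Then $\omega\le2d$.*

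*Proof.* Set $\mu=1$. Let $\phi_1,\phi_2$ solve $\phi''=A(u)\phi$, with $\phi_1=\phi_2'=1$ and $\phi_1'=\phi_2=0$ at $u=0$. The functions
$$P_1=\phi_1p-\phi_1'x,\qquad P_2=\phi_2p-\phi_2'x,\qquad h=2\kappa+p^2-A(u)x^2,\qquad G=uh-2v-xp$$
are constants of the motion, of weights $1,1,2,2$. They are polynomial coordinates on the slice $u=0$. So $F=f(P_1,P_2,h,G)$ for a weighted homogeneous polynomial $f$.

Let $o(f)$ be the degree of $F$ in $(p,\kappa)$, so that $o(f)\le d$. Both $o$ and the weight are additive over products. It therefore suffices to prove $\omega\le2\,o(f)$ for irreducible $f$.

Suppose $\omega>2\,o(f)$. Then every monomial of $F$ contains $x$ or $v$. Setting $x=v=0$ gives
$$f(\phi_1(u)p,\ \phi_2(u)p,\ h,\ uh)=0$$
for all $u,p,h$. These points form a threefold, which is Zariski dense in the irreducible hypersurface $f=0$.

The threefold is invariant under separate scalings of $p$ and $h$. So $f$ is homogeneous of some degree $\beta$ in $(P_1,P_2)$ and of some degree $\alpha$ in $(h,G)$, with $\omega=\beta+2\alpha$. Neither $\phi_2/\phi_1$ nor $u$ is constant, so $\alpha,\beta\ge1$.

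By irreducibility, $\partial f/\partial G$ is nonzero and does not vanish on the threefold. At $x=v=0$ the function $\partial F/\partial v=-2\,\partial f/\partial G$ is therefore a nonzero function of $u$ times $p^\beta h^{\alpha-1}$. Hence $o(f)\ge\omega-2$.

Together with $\omega>2\,o(f)$ this forces $\omega=3$ and $\alpha=\beta=1$. Then $\phi_2/\phi_1$ is a Möbius function of $u$, so its Schwarzian derivative $-2A(u)$ vanishes. This is a contradiction. ∎

The second and third contractions preserve the Penrose weight. By Lemmas 3.2 and 3.4, the contraction of $\mathcal K^d(g)$ lies in the span of the monomials $\kappa^aw^k\mu^\alpha p^\beta Q^\gamma$ with
$$a+\alpha+\beta+\gamma=d,\qquad \alpha+2\beta\ge2k,\qquad 2a+2k+\beta+\gamma\le2d .$$

For $d=1$ these monomials are $\kappa,\mu,p,Q$. For $d=2$ they are the ten products of two of these, together with
$$w\mu^2,\qquad w\mu p,\qquad wp^2,\qquad wpQ.$$
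The bounds are thus $4=N_C(3,1)$ and $14=N_C(3,2)$. By Section 3.5 system $C$ attains them. This finishes the proof of Theorem 1.1.

### 3.7 Summary of the bounds

*Proof of Theorem 1.2.* The case $n=3$ has just been done. Let $r=n-4\ge0$. Restrict the modules in (1.2) to $\mathbb C^2\oplus\mathbb C^2\oplus\mathbb C^r$.

- In the module $(2,2)$, each of the weights $\pm1,\pm2,\pm3,\pm4$ has multiplicity $\frac23r(r^2-1)+8r$, $\ 2r^2+r+4$, $\ 2r$, $\ 1$, respectively.
- In the module $(2,1)$, each of the weights $\pm2,\pm3$ has multiplicity $4r$, $\ 2$, respectively.
- All weights of the module $(2,0)$ lie in $[-2,2]$.

Counting the weights omitted in (1.2) gives
$$N_0(n,2)-N_W(n,2)=\tfrac13\big(2r^3+12r^2+52r+42\big).$$
With $N_0(n,2)=\frac1{12}n(n+1)^2(n+2)$ and (3.6), we obtain
$$N_C(n,2)-N_W(n,2)=\tfrac16\big(2r^3+3r^2+25r-12\big).$$
This equals $-2$ for $r=0$ and is positive for $r\ge1$. ∎

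**Table 1.** Numbers of Killing tensors. The maximum for nonconstant curvature is in bold.

| $n$ | $d$ | $N_0$ | $N_C$ | $N_W$ | $N_D$ |
|---|---|---|---|---|---|
| 3 | 1 | 6 | **4** | – | 3 |
| 3 | 2 | 20 | **14** | – | 12 |
| 4 | 1 | 10 | 7 | **8** | 6 |
| 4 | 2 | 50 | 34 | **36** | 30 |
| 4 | 3 | 175 | 112 | **119** | 95 |
| 5 | 1 | 15 | **11** | **11** | 10 |
| 5 | 2 | 105 | **72** | 69 | 65 |
| 5 | 3 | 490 | **318** | 305 | 280 |
| 6 | 2 | 196 | **137** | 126 | 126 |

For $d=1$ we recover the known isometry bounds.

**Example 3.5.** The Fubini–Study metric on $\mathbb{CP}^2$ has eight Killing vectors. The image of its moment map is the cubic cone $\det=0$ in $\mathfrak{su}(3)$. Products of $d$ Killing vectors therefore span a space of dimension $\binom{d+7}7-\binom{d+4}7$, which is $8,36,119$ for $d=1,2,3$. So for $n=4$ and $d\le3$ the maximum is attained by a Riemannian metric.

The metric $|dx|^2/\varphi^2$ has constant curvature when $\varphi$ is a linear combination of $1,x_1,\dots,x_n,|x|^2$, and for $n\ge3$ only then. Section 2.3 now gives the Laplace form of our result.

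**Corollary 3.6.** *Let $n\ge4$, or let $n=3$ and $d\le2$. Suppose $V\neq0$ is not of the form $\varphi^{-2}$ with $\varphi$ as above. Then the Laplace system $|p|^2+V=0$ has at most $N_C(n,d)$ independent conformal constants of the motion made up of terms of degrees $d,d-2,\dots$. The potential $V=x_1+ix_2$ attains the bound.*

## 4 Helmholtz systems with potential

*Proof of Theorem 1.3.* Choose a point where $g(dV,dV)\ne0$. Take coordinates $(y,v)\in\mathbb C^{n-1}\times\mathbb C$ that are centered and orthonormal at this point, with $V=V(0)-2av+\cdots$ and $a\ne0$. Call the momenta $(\dot y,\dot v)$.

Give the coordinates weight 2 and the momenta weight 1. The Hamiltonian vector field of $H/2$ contracts to that of a uniform force,
$$X_a=\delta+\dot v\,\partial_v+a\,\partial_{\dot v}.$$
Contraction does not raise the order in the momenta. So it suffices to count the polynomial constants of $X_a$.

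**The upper bound.** The constants split into even and odd parts in the momenta. Let $b_d$ count those of order at most $d$ and of the parity of $d$. Regard $a$ as a variable of degree 2. Then $b_d$ is the dimension of the part of the kernel of $X_a$ in $\mathbb C[y,\dot y,v,\dot v,a]$ that is homogeneous of degree $d$ in $(\dot y,\dot v,a)$.

Now $X_a$ is the raising operator of an $\mathfrak{sl}_2$ for which each pair $(y_i,\dot y_i)$ is a doublet and $(v,\dot v,a)$ is a triplet. Its kernel consists of the highest weight vectors. Consider a monomial of $\mathfrak{sl}_2$-weight $\lambda$, of degree $d_1$ in the doublets and of degree $d_2$ in the triplet. Its degree in $(\dot y,\dot v,a)$ is
$$d=\tfrac12(\lambda+d_1+2d_2).$$

By (F2), $\mathbb C[y,\dot y]$ contains $m_{n-1}(e,j)$ modules of highest weight $j$ with $d_1=2e-j$. The ring $\mathbb C[v,\dot v,a]$ contains one module of highest weight $2\rho$ with $d_2=\rho+2\sigma$, for each $\rho,\sigma\ge0$. The tensor product of two such modules has highest weights $2\rho+j-2i$ with $0\le i\le\min(2\rho,j)$. These occur in degree
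$$d=e+(2\rho-i)+2\sigma .$$
Let $\varepsilon(i)\in\{0,1\}$ be the parity of $i$. For fixed $i$, the number $2\rho-i$ runs through $\varepsilon(i),\varepsilon(i)+2,\dots$. Hence
$$\sum_db_d\,\zeta^d=\frac1{(1-\zeta^2)^2}\sum_{e,j}m_{n-1}(e,j)\sum_{i=0}^j\zeta^{e+\varepsilon(i)}.\tag{4.1}$$

On the other hand, the ${\rm GL}_n$-module $(d,b)$ contains the ${\rm GL}_{n-1}$-module $(e,e-j)$ once if $d\ge e\ge b\ge e-j$, and not at all otherwise [7]. The number $N_D(n,d)$ is the total dimension of the modules $(d,b)$ with $b\equiv d \pmod 2$. Writing $b=e-i$, we find
$$\sum_dN_D(n,d)\,\zeta^d=\frac1{1-\zeta^2}\sum_{e,j}m_{n-1}(e,j)\sum_{i=0}^j\zeta^{e+\varepsilon(i)}.$$
Comparison with (4.1) gives $b_d=N_D(n,d)+N_D(n,d-2)+\cdots$. Adding $b_d$ and $b_{d-1}$ yields the bound.

**The oscillator.** Put $z=p+ix$ and $\bar z=p-ix$. Every polynomial of equal degree in $z$ and $\bar z$ is a constant of the motion. Let ${\rm GL}_n$ act on $x$ and $p$ in the same way. This action preserves both that space of polynomials and the order in the momenta.

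For even $j\le e$, the polynomial
$$(z_1\bar z_2-z_2\bar z_1)^{e-j}(z_1\bar z_1)^{j/2}$$
has order $e$ and is a highest weight vector of weight $(e,e-j)$. The modules generated by these vectors are pairwise inequivalent. For $e\le d$ their total dimension is $\sum_{e\le d}N_D(n,e)$. ∎

**Example 4.1.** The Stäckel transform $H_D=|p|^2/(1+|x|^2)$ of the oscillator is an $n$-dimensional Darboux space [1]. It has the Killing tensors
$$x_ip_j-x_jp_i,\qquad p_ip_j-x_ix_jH_D .$$
Their lowest order terms at the origin are the angular momenta and the products $p_ip_j$. By (F1) and Lemma 2.1, $\dim\mathcal K^d\ge N_D(n,d)$. For $n=d=2$ this is Koenigs' number 4.

## 5 Conclusions and discussion

In two dimensions, contractions relate all nondegenerate systems to one generic system [10]. We have used them at the other end of the hierarchy. For $n\ge4$ the symmetry algebra of every space of nonconstant curvature contracts into the algebra of $W$ or into $\bigoplus_d\mathcal B_d$, which is the contracted algebra of $C$. This fixes the size of the gap in every order. Since symbols of differential operators commuting with the Laplace–Beltrami operator are Killing tensors, the upper bounds also apply to free quantum systems.

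The bounds of Theorem 1.1 hold for real metrics of every signature, but their sharpness over $\mathbb R$ depends on the signature. System $C$ is real in every indefinite signature. System $W$ is real in signature $(k,l)$ with $k,l\ge2$.

In Riemannian signature the maximum lies between $N_D$ and $\max(N_C,N_W)$. These are close for fixed $d$ and large $n$. The number $m_n(d,j)$ is a polynomial of degree $2d-j$ in $n$, and up to terms of order $n^{2d-2}$ the formulas of Section 1.1 give
$$N_0\approx m_n(d,0)+m_n(d,1),\qquad N_C\approx N_D\approx m_n(d,0),\qquad N_W\approx m_n(d,0)-m_n(d,1).$$
So the Darboux spaces realize the gap, which has order $n^{2d-1}$, up to a lower order error.

Several questions are not settled here:

1. The exact Riemannian maximum for free systems with $d\ge2$ is obtained only for $n=4$, $d\le3$.
2. For four-dimensional Lorentzian metrics and $d=2$, we know only that the maximum lies between 34 and 36.
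3. Theorem 1.1 does not cover $n=3$ with $d\ge3$, and the method gives nothing for free systems on surfaces, where there are no tidal forms.
4. We have not classified the metrics that attain the bounds.

Further integrability conditions for the Killing equation [8, 20] may help with these. The contractions used here may also have applications to the structure of quantum symmetry algebras, in the spirit of [4].
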